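\documentclass[pre,amsmath,amssymb]{revtex4-2}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\begin{document}

\title{Fidelity decay in interacting boson systems beyond linear response:\\ Freezing, revivals and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ bosons on any fixed number of non-resonant single-particle levels, with a random $k$-body interaction whose off-diagonal part acts as the perturbation. We derive a resummed formula for the ensemble-averaged fidelity $\overline F$ of a random state. We prove that it gives $1-\overline F$ with a relative error that vanishes as a power of the coupling $\ve$, uniformly for all times and all boson numbers. The formula covers the freeze, its end, the subsequent decay and the saturation. For two levels, with $t$ in units of the Heisenberg time, $1-\overline F$ lies between constant multiples of $\min\{1,n^2\ve^2\sin^2\pi t+n^2\ve^4t^2\}$. Thus the plateau is lost when $n\ve$ becomes large, while the revivals survive until $n\ve^2$ becomes large. We also obtain the fractional revivals beyond linear response.
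\end{abstract}

\maketitle

\section{Introduction}

Fidelity measures how well a quantum evolution withstands a change of the Hamiltonian; the subject is surveyed in~\cite{review}. Prosen and \v Znidari\v c found that a perturbation without diagonal elements leaves the fidelity on a long plateau, the freeze~\cite{PZ}. For integrable dynamics they wrote the echo operator as an exponential of the integrated perturbation and the second-order level shifts. From this they obtained the plateau, its duration, the later decay and certain echo resonances, to leading semiclassical order and without error bounds. The freeze was also calculated for full random matrices~\cite{RMT}. For fermions with random single-particle energies and a residual two-body interaction, it shows up in the median of the fidelity but not in its mean~\cite{Pizorn}.

Benet, Hern\'andez-Quiroz and Seligman treated the $k$-body embedded ensemble for bosons on two levels~\cite{BHS}. They calculated the average fidelity to second order in the perturbation strength $\lambda$ and found revivals at multiples of the Heisenberg time, or of a fraction of it for selected interactions. The method was later applied to coherent states~\cite{BES}. Their formula is periodic in time, so it cannot describe the end of the freeze. Its correction term is of order $n^2\lambda^2$, so it also fails for large boson number $n$ at any fixed $\lambda$. Rigorous results on fidelity exist in other settings, such as semiclassical limits~\cite{semi} and deformed Wigner matrices~\cite{EHK}, but we know of none that covers this ensemble.

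Here we remove the restrictions on time, on boson number and to two levels. We show that one explicit function approximates $1-\overline F$ with a small \emph{relative} error, simultaneously for all $t$ and $n$; see Eq.~(\ref{main}). The shape of the resummation is due to Ref.~\cite{PZ}. What we add is a version valid at finite $n$, its average over the ensemble, and a proof of uniform accuracy. Perturbation theory alone cannot reach arbitrarily long times. We reach them through an exact scaling property of the ensemble, which bounds the fidelity at late times by its average over early times.

Section~\ref{def} introduces the model and the resummed fidelity. Section~\ref{echo} treats a single realization of the interaction. Section~\ref{ens} carries out the ensemble average and arrives at the main result. Section~\ref{two} draws its consequences for two levels, Section~\ref{frac} deals with fractional revivals, and Section~\ref{concl} concludes.

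\section{Definitions}
\label{def}

\subsection{The $k$-body bosonic ensemble on $l$ levels}

We fix $l\ge2$ and $k\ge1$, and let $n\ge k$. The basis states $|\mu\rangle$ are labeled by occupation vectors $\mu=(\mu_1,\dots,\mu_l)$ with sum $n$. There are $N=\binom{n+l-1}{n}$ of them. For an occupation vector $a$ of $k$ bosons put $A_a=\prod_j\hat a_j^{a_j}/\sqrt{a_j!}$. The interaction is~\cite{Asaga}
\begin{equation}
\hat v=\binom nk^{-1}\sum_{a,b}v_{ab}A_a^\dagger A_b ,
\end{equation}
where $v$ is real symmetric ($\beta=1$) or Hermitian ($\beta=2$), with density proportional to $\exp(-\beta\,\tr v^2/4)$. An overline denotes the average over $v$. The matrix elements are
\begin{equation}
\label{elements}
\langle\nu|\hat v|\mu\rangle=\sum_{a-b=\nu-\mu}v_{ab}\sqrt{p_a(\nu)p_b(\mu)},\qquad
p_a(\mu)=\binom nk^{-1}\prod_j\binom{\mu_j}{a_j}.
\end{equation}

We write $\av{\cdot}$ for the uniform average over $\mu$, and over angles $\theta\in[0,2\pi)^l$ when these occur. Double brackets average over two independent copies $(\mu,\theta)$ and $(\nu,\theta')$. Elementary counting gives, for $i\ne j$,
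\begin{equation}
\label{moments}
\av{(\mu_i+1)\mu_j}=\tfrac12\av{(\mu_i-\mu_j)^2}=\frac{n(n+l)}{l(l+1)} .
\end{equation}
It also shows that any given value of $\mu_i-\mu_j$, or of $\mu_*=\min_i\mu_i$, is taken by a fraction at most $C/n$ of the states.

Positive constants $C,c$ depend only on $l,k,\beta$ and the single-particle energies. Both $X\lesssim Y$ and $X=O(Y)$ mean $\|X\|\le C(1+\|v\|)^CY$. The factor containing $v$ has a finite mean and is absent for averaged quantities. The symbol $\asymp$ denotes upper and lower bounds with constant factors.

\subsection{Reference Hamiltonian and residual interaction}

We split $\hat v=D+V$ into its diagonal and off-diagonal parts and set
\begin{equation}
\Omega=\sum_j\omega_j\hat n_j,\qquad
{\cal H}_0=\Omega+n\ve D,\qquad {\cal H}={\cal H}_0+n\ve V,\qquad 0<\ve\le1 .
\end{equation}
The eigenvalues of ${\cal H}_0$ are $E_\mu=\omega\cdot\mu+n\ve D_\mu$. The energies $\omega_j$ are fixed, and we assume
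\begin{equation}
\label{nonres}
m\cdot\omega\ne0\quad\text{for all integer vectors } m\neq0 \text{ with } \sum_jm_j=0,\ \ \sum_j|m_j|\le6k .
\end{equation}
This excludes finitely many hyperplanes. For $l=2$ it only says that $\omega_1\ne\omega_2$.

The model of Ref.~\cite{BHS}, with time in units of the Heisenberg time, is $l=2$ and $\omega=(2\pi,0)$. In the notation of that paper $n\ve=\lambda w_k\binom nk$, so that $\ve\asymp\lambda$ uniformly in $n$.

For an operator $X$, let $X_m$ be the part that changes the occupations by $m$, and let $X_m(\mu)=\langle\mu+m|X|\mu\rangle$. This is zero if $\mu$ or $\mu+m$ is not an occupation vector. Let ${\cal M}$ be the set of transfers $m=a-b\ne0$ occurring in $V$, and ${\cal M}_+$ the subset with $m\cdot\omega>0$. For $t\ge0$ we use the parameters
\begin{equation}
\sigma=n\ve,\qquad s=n\ve^2t,\qquad
\delta=\max_{m\in{\cal M}}|e^{\rmi t\,m\cdot\omega}-1|,\qquad \Lambda=\sigma\delta+s .
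\end{equation}

\subsection{Fidelity and its resummed form}

The echo operator is $M=e^{\rmi t{\cal H}_0}e^{-\rmi t{\cal H}}$. Averaging $|\langle\Psi|M|\Psi\rangle|^2$ over uniformly distributed unit vectors $\Psi$, and then over $v$, gives exactly
\begin{equation}
\overline F=\frac{1+NP}{N+1},\qquad P=\overline{|f|^2},\qquad f=\frac1N\tr M .
\end{equation}
The approximation is built from
\begin{gather}
Z_\mu=-n\sum_{m\in{\cal M}}\frac{|V_m(\mu)|^2}{m\cdot\omega},\qquad
B_m(\mu)=\sigma V_m(\mu)\,\frac{e^{\rmi t(E_{\mu+m}-E_\mu)}-1}{\rmi\,m\cdot\omega},\label{ZB}\\
\varphi_\mu(\theta)=2\,{\rm Re}\sum_{m\in{\cal M}_+}B_m(\mu)e^{\rmi m\cdot\theta},\qquad
\Phi=sZ_\mu+\varphi_\mu(\theta).
\end{gather}
We define the resummed fidelity as
\begin{equation}
\label{calF}
{\cal F}=\frac{1+NP_*}{N+1},\qquad P_*=\overline{|f_*|^2},\qquad f_*=\av{e^{-\rmi\Phi}} .
\end{equation}

\section{Resumming the echo operator}
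\label{echo}

In this section $v$ is an arbitrary fixed Hermitian matrix.

\subsection{Normal form}

The operator $\hat v$ is the average of $v$ over all $k$-tuples of distinct particles. We call an operator \emph{few-body} if it is a sum of boundedly many such averages, of matrices acting on boundedly many particles. Its \emph{size} is the sum of the norms of these matrices, and bounds its norm. We need three facts, familiar from mean-field theory (see, e.g.,~\cite{FGS}).

First, a random $p$-tuple and a random $q$-tuple overlap with probability at most $pq/n$, and disjoint tuples commute. Hence $\{X,Y\}=\rmi n[X,Y]$ is few-body, of size at most $C$ times the product of the sizes. Second, $X_m$ is a Fourier component of $X$ under one-body phase rotations, so it is few-body and no larger than $X$. It satisfies $[\Omega,X_m]=m\cdot\omega\,X_m$. Third, by Eq.~(\ref{elements}), the diagonal elements of $X$ are polynomials in $\mu/n$ of bounded degree, with coefficients at most $C$ times the size.

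We perform a Schrieffer--Wolff transformation~\cite{SW} with $S=\ve G_1+\ve^2G_2+\ve^3G_3$. The coefficient of $\ve^j$ in $e^{\rmi nS}({\cal H}/n)e^{-\rmi nS}$ is $-\rmi[\Omega,G_j]+{\cal W}_j$, where ${\cal W}_j$ is built from brackets of $\Omega/n$, $\hat v$ and the earlier $G$'s. Its transfers are sums of at most $j$ elements of ${\cal M}$. By Eq.~(\ref{nonres}) we may choose
\[
G_j=\sum_{m\ne0}\frac{({\cal W}_j)_m}{\rmi\,m\cdot\omega},
\]
which leaves only the diagonal part of ${\cal W}_j$. Here ${\cal W}_1=\hat v$ and ${\cal W}_2=\{G_1,D\}+\frac12\{G_1,V\}$. The diagonal part of ${\cal W}_2$ is the operator $Z$ with entries $Z_\mu$. Taylor's formula gives
\begin{equation}
\label{nf}
e^{\rmi nS}{\cal H}e^{-\rmi nS}={\cal H}_0+n\ve^2\tilde Z+n\ve^4R,\qquad \tilde Z=Z+\ve Z' .
\end{equation}
The operators $G_j$, $Z$ and the diagonal operator $Z'$ are few-body, and are polynomials in $v$ with coefficients of size bounded uniformly in $n$. The remainder satisfies $R\lesssim1$, because conjugation by a unitary preserves norms.

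With $S(t)=e^{\rmi t{\cal H}_0}Se^{-\rmi t{\cal H}_0}$, Duhamel's formula yields
\begin{equation}
\label{M1}
M=e^{-\rmi nS(t)}e^{-\rmi s\tilde Z}e^{\rmi nS}+O(\ve^2s).
\end{equation}
We have $S(t)-S=\sum_mS_m\psi_m$, where $\psi_m$ is diagonal with entries $\psi_m(\mu)=e^{\rmi t(E_{\mu+m}-E_\mu)}-1$. Since $D_\mu$ is a polynomial in $\mu/n$,
\begin{equation}
\label{psi}
\psi_m(\mu)\lesssim\min(1,\delta+\ve t),\qquad
\psi_m(\mu)-\psi_m(\nu)\lesssim\ve t\,|\mu-\nu|/n ,
\end{equation}
where $|\cdot|$ is the $\ell^1$ norm. From $[S_m\psi_m,S]=[S_m,S]\psi_m+S_m[\psi_m,S]$ we get $n^2[S(t),S]\lesssim\ve\Lambda$. Also $ns[Z,S]\lesssim\ve s$, and $n[S(t)-S]=B+O(\ve\Lambda)$, where $B$ is the Hermitian matrix with the elements~(\ref{ZB}).

For Hermitian $X$ and $Y$, both $\|[e^{\rmi X},e^{\rmi Y}]\|$ and $\|e^{\rmi X}e^{\rmi Y}-e^{\rmi(X+Y)}\|$ are at most $\|[X,Y]\|$. Therefore
\begin{equation}
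\label{M2}
M=e^{-\rmi B}e^{-\rmi sZ}+O(\ve\Lambda).
\end{equation}
Let $f_1=N^{-1}\tr e^{-\rmi B}e^{-\rmi sZ}$. For a unitary ${\sf U}$, the number $(1-|N^{-1}\tr{\sf U}|^2)^{1/2}$ is its distance from the multiples of the identity in the normalized Hilbert--Schmidt norm. For the two unitaries in Eq.~(\ref{M2}) these distances are $O(\min(1,\Lambda))$ and differ by $O(\ve\Lambda)$. Hence
\begin{equation}
\label{ff1}
|f|^2-|f_1|^2\lesssim\ve\Lambda\min(1,\Lambda).
\end{equation}

\subsection{Reduction to an average over angles}

Put $L=\max|B_m(\mu)|$, so that $L\lesssim\min(\sigma,\Lambda)$. Extend $B$ by zero to the lattice of all integer vectors with sum $n$. Let $B^{(\mu)}$ be the translation-invariant Hermitian operator on this lattice whose amplitude for the transfer $m\in{\cal M}_+$ is $B_m(\mu)$. Fourier transformation turns it into multiplication by $\varphi_\mu(\theta)$. Thus
\[
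f_1-f_*=\Big\langle e^{-\rmi sZ_\mu}\,\langle\mu|e^{-\rmi B}-e^{-\rmi B^{(\mu)}}|\mu\rangle\Big\rangle .
\]

We first compare $B$ with $B^{(\mu)}$. By Eq.~(\ref{elements}), each term of $V_m(\mu)$ is $v_{ab}$ times a bounded constant times $2k$ factors $[(\mu_i+j)_+/n]^{1/2}$ with $|j|\le k$. For integers $x,r$ we have $|\sqrt{(x+r)_+}-\sqrt{x_+}|\le C|r|/\sqrt{1+x_+}$. With Eq.~(\ref{psi}) this gives
\[
B_m(\mu+r)-B_m(\mu)\lesssim\frac{\Lambda|r|}{\sqrt{n(1+\mu_*)}}\qquad\text{for } |r|\le\mu_* .
\]
For larger $r$ we use the bound $2L\lesssim\Lambda$. Consequently, for any $J\ge1$, the entries of $B-B^{(\mu)}$ in column $\mu+r$ are $O\big((1+|r|/J)^2\eta_J(\mu)\big)$, where
\begin{equation}
\eta_J(\mu)=\frac{\Lambda J}{\sqrt{n(1+\mu_*)}}+\frac{\Lambda}{(1+\mu_*/J)^2},\qquad
\av{\eta_J}\le C\,\frac{\Lambda J}{n}.
\end{equation}
The last inequality follows from the counting bound for $\mu_*$.

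Suppose $L\ge1$ and take $J=L$. For $0\le u\le1$, the components $\phi_r$ of $e^{-\rmi uB^{(\mu)}}|\mu\rangle$ are the Fourier coefficients of $e^{-\rmi u\varphi_\mu}$. Two derivatives of this function are bounded by $CL^2$, so $\sum_r(1+|r|/L)^4|\phi_r|^2\le C$. Duhamel's formula gives $f_1-f_*\lesssim\av{\eta_L}\lesssim\Lambda L/n$.

Suppose $L<1$, and expand both exponentials. The terms of orders zero and one agree. At order two, a shift of the summation index gives
\[
-\frac12\sum_{m\in{\cal M}_+}\Big\langle|B_m(\mu)|^2\big(e^{-\rmi sZ_{\mu+m}}-e^{-\rmi sZ_\mu}\big)\Big\rangle\lesssim L^2s/n .
\]
At order $p\ge3$ there are at most $C^p$ closed paths, all with $|r|\le2kp$. Replacing their factors one at a time bounds the difference by $O(C^pp^3L^{p-1}\eta_1/p!)$. Summing over $p$, we find $f_1-f_*\lesssim\Lambda L^2/n$.

Since $L/n\lesssim\ve$, both cases give $f_1-f_*\lesssim\ve\Lambda\min(1,\Lambda)$. Together with Eq.~(\ref{ff1}),
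\begin{equation}
\label{det}
|f|^2-|f_*|^2\lesssim\ve\Lambda\min(1,\Lambda)
\end{equation}
for every $v$, $n$ and $t$.

\section{Averaging over the ensemble}
\label{ens}

\subsection{The resummed fidelity}

Collect the independent real off-diagonal components of $v$ in a standard Gaussian vector $\zeta$. Equation~(\ref{ZB}) has the form $Z_\mu=\zeta^TQ_\mu\zeta$ and $\varphi_\mu(\theta)=\zeta\cdot{\bf h}_\mu(\theta)$, with $Q_\mu$ real symmetric and not random. Gaussian integration gives
\begin{equation}
\label{gauss}
P_*=\aav{\det(1+2\rmi s\,\Delta Q)^{-1/2}\;
\overline{\exp\big[-\tfrac12\Delta{\bf h}^T(1+2\rmi s\,\Delta Q)^{-1}\Delta{\bf h}\big]}},
\end{equation}
where $\Delta Q=Q_\mu-Q_\nu$ and $\Delta{\bf h}={\bf h}_\mu(\theta)-{\bf h}_\nu(\theta')$. Roots are continued from $s=0$. The remaining overline concerns only the diagonal of $v$. The size of the matrices does not depend on $n$.

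For estimates it suffices to integrate over one component of $v$. Given two levels with $\omega_{ij}=\omega_i-\omega_j>0$, the one-body operator
\[
Y=\varsigma(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i)/n
\]
equals $\hat y$ for a real $k$-body matrix $y$ with zero diagonal, independent of $n$. We fix the constant $\varsigma$ so that $v=v'+\xi y$, with $\xi$ a standard Gaussian variable independent of $v'$. Note that ${\cal H}_0$ does not depend on $\xi$. By Eq.~(\ref{ZB}),
\begin{equation}
\label{Zxi}
\partial_\xi^2Z_\mu=2\varsigma^2\ell_\mu/\omega_{ij},\qquad \ell_\mu=(\mu_i-\mu_j)/n .
\end{equation}
Every element of ${\cal M}$ is a sum of at most $k$ single-particle transfers. Unless stated otherwise, we choose $i,j$ with $|e^{\rmi\omega_{ij}t}-1|\ge\delta/k$.

The difference of two copies of $\Phi$ is $q\xi^2+h\xi$ plus a term independent of $\xi$, with
\[
q=s\varsigma^2(\ell_\mu-\ell_\nu)/\omega_{ij},\qquad h=c_t\sigma\delta\,(g-g')+O(s).
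\]
Here $c_t\asymp1$, the error term depends on $v'$ only, and
\[
g=n^{-1}\sqrt{(\mu_i+1)\mu_j}\,\cos(\theta_i-\theta_j+\vartheta_t)
\]
for a fixed phase $\vartheta_t$; $g'$ is the second copy. Integration over $\xi$ gives
\begin{equation}
\label{onevar}
P_*\le\overline{\aav{(1+4q^2)^{-1/4}\exp\Big[-\frac{h^2}{2(1+4q^2)}\Big]}} .
\end{equation}

By Eq.~(\ref{moments}), the bounded variables $\ell$ and $g$ have variances at least $c$. The first factor in Eq.~(\ref{onevar}) therefore gives $1-P_*\ge c\min(1,s^2)$. If $s\le c_0\min(1,\sigma\delta)$ with $c_0$ small, we use the second factor on the event $\|v'\|\le1$. There $|q|\le C$, and $|h|\ge c\sigma\delta$ for a fraction at least $c$ of the pairs. This gives $1-P_*\ge c\min(1,\sigma^2\delta^2)$. In the other direction, $1-|f_*|^2\le\av{\Phi^2}\lesssim\Lambda^2$. Hence
\begin{equation}
\label{twosided}
1-{\cal F}\asymp\min(1,\Lambda^2).
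\end{equation}
Averaging Eq.~(\ref{det}) now yields
\begin{equation}
\label{rel1}
|\overline F-{\cal F}|\le C\ve(1+\Lambda)\,(1-{\cal F}).
\end{equation}

This settles the range $\Lambda\le\ve^{-11/12}$. In the rest of the section we prove that
\begin{equation}
\label{goal}
P=\frac1N+O(\ve^\kappa)\quad\text{and}\quad P_*=\frac1N+O(\ve^\kappa)
\qquad\text{for }\Lambda>\ve^{-11/12},\qquad \kappa=\frac1{12(l-1)} .
\end{equation}
We may take $\ve$ small, since otherwise there is nothing to prove. Let ${\cal B}$ be the event $\|v\|\le\ln(1/\ve)$. Its complement has probability $O(\ve)$. For fixed $v'$, it is an interval in $\xi$.

\subsection{Three bounds on the exact fidelity}

\emph{Away from the revivals.} We have $\partial_\xi M=-\rmi MK$ with
\[
K=\sigma\int_0^te^{\rmi u{\cal H}}Ye^{-\rmi u{\cal H}}\rmd u .
\]
Write $Y=\rmi[\Omega,X]$, with $X$ a one-body operator of bounded size, and put $X_u=e^{\rmi u\Omega}Xe^{-\rmi u\Omega}$. Since $[{\cal H}-\Omega,X_u]\lesssim\ve$, we have $Y=\rmi[{\cal H},X]+O(\ve)$ and $e^{\rmi t{\cal H}}Xe^{-\rmi t{\cal H}}=X_t+O(\ve t)$. Therefore $K=K_0+O(s)$, where $K_0=\sigma(X_t-X)$ does not depend on $v$.

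The operator $K_0$ is a multiple of a rotation generator for the levels $i,j$. Its eigenvalues are $c_t'\sigma\delta\,\ell_\mu$ with $c_t'\asymp1$. Taking the trace in its eigenbasis we get, for $|u|\le1$,
\[
f(\xi+u)=\av{\alpha_\mu e^{-\rmi uc_t'\sigma\delta\ell_\mu}}+O(|u|s),\qquad|\alpha_\mu|\le1 ,
\]
with $\alpha_\mu$ independent of $u$.

We average the squared modulus over $|u|\le U\le1$. For the main term we majorize the window by $C\sin^2(u/U)/(u/U)^2$, whose Fourier transform is supported in $[-2/U,2/U]$. Only pairs with $c_t'\sigma\delta|\ell_\mu-\ell_\nu|\le2/U$ contribute, and their fraction is at most $C[(U\sigma\delta)^{-1}+n^{-1}]$.

The Gaussian density $\gamma$ obeys $\gamma(\xi+u)+\gamma(\xi-u)\ge2e^{-1/2}\gamma(\xi)$ for $|u|\le1$. So $P$ is at most a constant times the mean of this window average, that is, $P\le C[(U\sigma\delta)^{-1}+n^{-1}+U^2s^2]$. For $\sigma\delta\ge1$ we choose $U=(1+s)^{-2/3}(\sigma\delta)^{-1/3}$ and obtain
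\begin{equation}
\label{A}
P\le C\Big[\Big(\frac{1+s}{\sigma\delta}\Big)^{2/3}+\frac1n\Big].
\end{equation}
For $\sigma\delta<1$ this is trivial.

\emph{After the freeze.} We use van der Corput's estimate~\cite{Stein}. For a real phase with $|\phi''|\ge\tau$ on an interval $I$, it states that
\begin{equation}
\label{vdc}
\Big|\int_Ie^{\rmi\phi}w\Big|\le C\tau^{-1/2}\Big(\sup_I|w|+\int_I|w'|\Big).
\end{equation}
By Eq.~(\ref{M1}), $f=\av{\alpha_\mu e^{-\rmi s\tilde Z_\mu}}+O(\ve^2s)$, where now $\alpha_\mu=\langle\mu|e^{\rmi nS}e^{-\rmi nS(t)}|\mu\rangle$. These amplitudes satisfy $|\alpha_\mu|\le1$ and $\partial_\xi\alpha_\mu\lesssim\sigma$.

On ${\cal B}$, and for $|\ell_\mu-\ell_\nu|\ge\ve^{1/2}$, Eq.~(\ref{Zxi}) gives $|\partial_\xi^2(\tilde Z_\mu-\tilde Z_\nu)|\ge c|\ell_\mu-\ell_\nu|$. We apply Eq.~(\ref{vdc}) with $w=\gamma\alpha_\mu\alpha_\nu^*$. The average of $|\ell_\mu-\ell_\nu|^{-1/2}$ over these pairs is bounded, and the other pairs form a fraction at most $C(\ve^{1/2}+n^{-1})$. Hence
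\begin{equation}
\label{Bb}
P\le C\Big[\frac{1+\sigma}{\sqrt s}+\ve^2s+\ve^{1/2}+\frac1n\Big].
\end{equation}

\emph{Late times in terms of early times.} The operator $\Omega/n$ equals $\hat v_0$ for a fixed real diagonal $k$-body matrix $v_0$. The substitution
\[
v\to(1+u)v+uv_0/\ve
\]
multiplies both ${\cal H}_0$ and ${\cal H}$ by $1+u$. It is therefore exactly equivalent to $t\to(1+u)t$.

For $0\le u\le\ve$ this substitution shifts the Gaussian density $\rho$ of $v$ by a bounded amount and dilates it by a factor between $1$ and $2$. The new density $\rho_u$ thus satisfies $\int\rho^2/\rho_u\le C$. The Cauchy--Schwarz inequality and $|f|\le1$ give
\begin{equation}
\label{dil}
P(t)^2\le C\,P\big((1+u)t\big),\qquad0\le u\le\ve .
\end{equation}

Next we use a classical argument of Wiener (see~\cite{Shapiro}). If ${\cal E}_\nu$ and $|\chi_\nu\rangle$ are the eigenvalues and eigenvectors of ${\cal H}$, then
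\begin{equation}
\label{spec}
f(t)=\frac1N\sum_{\mu,\nu}|\langle\mu|\chi_\nu\rangle|^2e^{\rmi t(E_\mu-{\cal E}_\nu)} .
\end{equation}
So $|f|^2$ is a sum of exponentials with nonnegative coefficients. The triangle function $(1-|t|/T)_+$ has a nonnegative Fourier transform. The integral of $|f|^2$ against a translate of the triangle is thus largest for zero translation. It follows that $\int_I|f|^2\le4\int_0^T|f|^2$ for every interval $I$ of length $T$.

We average Eq.~(\ref{dil}) over $u$ and cover $[t,t+\ve t]$ by at most $2\ve t/T$ such intervals. The result is
\begin{equation}
\label{Cc}
P(t)^2\le\frac CT\int_0^TP(t')\,\rmd t'\qquad\text{for all }0<T\le\ve t .
\end{equation}

\subsection{Large boson numbers}

Let $\Lambda>\ve^{-11/12}$ and $n\ge\ve^{-2\kappa}$. Then $1/N\le\ve^{\kappa}$, and it suffices to bound $P$ and $P_*$ by $C(\ve^{1/12}+n^{-1/2})$. For $P$ there are four cases.

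(i) If $s\le\ve^{-2/3}$, then $\sigma\delta\ge\ve^{-11/12}/2$. Equation~(\ref{A}) gives $P\le C(\ve^{1/6}+n^{-1})$.

(ii) If $s>\ve^{-2/3}$ and $\sigma\ge\ve^{-1/4}$, take $T=c\,\ve^{-1/4}/\sigma$, which is less than $\ve t=s/\sigma$. For $t'\le T$ we have $\delta(t')\ge ct'$ and $s(t')\le1$. By Eq.~(\ref{A}), the right-hand side of Eq.~(\ref{Cc}) is at most $C(\ve^{1/6}+n^{-1})$.

(iii) If $\ve^{-2/3}<s\le\ve^{-11/6}$ and $\sigma<\ve^{-1/4}$, Eq.~(\ref{Bb}) gives $P\le C(\ve^{1/12}+n^{-1})$.

(iv) If $s>\ve^{-11/6}$ and $\sigma<\ve^{-1/4}$, define $T$ by $n\ve^2T=\ve^{-5/6}$, so that $T\le\ve t$. By Eq.~(\ref{Bb}), the right-hand side of Eq.~(\ref{Cc}) is at most $C(\ve^{1/6}+n^{-1})$.

For $P_*$, the first factor in Eq.~(\ref{onevar}) gives, for all parameters,
\begin{equation}
\label{Pstar}
P_*\le C(s^{-1/2}+n^{-1}).
\end{equation}
This covers cases (ii)--(iv). In case (i) we use the second factor. The amplitude of $g$ is at least $\mu_*/n$, so for $\mu_*>0$ the fraction of angles with $|g-g'|\le\ve^{1/6}$ is at most $C\ve^{1/12}\sqrt{n/\mu_*}$. Averaging over $\mu$, the exceptional pairs form a fraction at most $C(\ve^{1/12}+n^{-1})$. For the other pairs, and $\|v'\|\le\ln(1/\ve)$, we have $|h|\ge c\ve^{-3/4}$ and $|q|\le C\ve^{-2/3}$. They contribute at most $\exp(-c\ve^{-1/6})$. This proves Eq.~(\ref{goal}) for large $n$.

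\subsection{Small boson numbers}

Let $\Lambda>\ve^{-11/12}$ and $n<\ve^{-2\kappa}$. Then $n\le N\le C\ve^{-1/6}$, $\sigma\le\ve^{5/6}$ and $s\ge\ve^{-11/12}/2$. For each pair $\mu\ne\nu$ we now choose levels $i,j$ with $|\ell_\mu-\ell_\nu|\ge1/n$. This is possible because the differences $\mu_i-\mu_j$ determine $\mu$.

We have $f_*=\av{e^{-\rmi sZ_\mu}}+O(\sigma)$. In its squared modulus the terms $\mu=\nu$ give $1/N$. By Eq.~(\ref{Zxi}), every other exponential averages to $O(\sqrt{n/s})=O(\ve^{3/8})$. This proves Eq.~(\ref{goal}) for $P_*$.

To treat $P$, note that $E_\mu-E_\nu$ is Gaussian with variance at least $c\ve^2$. Indeed, each $\hat n_i/n$ is a fixed direction in the space of diagonal $k$-body matrices, and $|\mu_i-\nu_i|\ge1$ for some $i$. Except with probability $CN^2\ve^{1/2}=O(\ve^{1/6})$, all the $E_\mu$ are therefore separated by at least $\ve^{3/2}$. This event does not involve $\xi$. We restrict to its intersection with ${\cal B}$.

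The entries of ${\cal H}_0+n\ve^2Z$ are then separated by $\ve^{3/2}/2$. The remaining terms in Eq.~(\ref{nf}) are $O(n\ve^3)$, which is much smaller. Perturbation theory for isolated eigenvalues~\cite{Kato}, together with $nS\lesssim\sigma$, gives
\[
{\cal E}_\mu=E_\mu+n\ve^2\check Z_\mu,\qquad
|\check Z_\mu-Z_\mu|\le C\ve\ln^C(1/\ve),\qquad
\big\||\chi_\mu\rangle-|\mu\rangle\big\|\le C\ve^{1/2}.
\]
By Eq.~(\ref{spec}), $f=\av{e^{-\rmi s\check Z_\mu}}+O(\ve^{1/2})$ at all times.

Equation~(\ref{nf}) also holds for complex $\xi$ within unit distance of the real interval. Its bounds change only by a factor $e^{2n\|S\|}\le C$. The simple eigenvalues are holomorphic there and obey the same estimate. Cauchy's inequality then gives $|\partial_\xi^2(\check Z_\mu-Z_\mu)|\le C\ve\ln^C(1/\ve)$, and so $|\partial_\xi^2(\check Z_\mu-\check Z_\nu)|\ge c/n$. By Eq.~(\ref{vdc}), each exponential with $\mu\ne\nu$ again averages to $O(\sqrt{n/s})$. Thus $P=1/N+O(\ve^{1/6})$, and Eq.~(\ref{goal}) is proved.

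\subsection{The uniform formula}

We combine Eqs.~(\ref{twosided}), (\ref{rel1}) and~(\ref{goal}). Under the assumption~(\ref{nonres}), for $\beta=1,2$ and \emph{for all} $n\ge k$, $t\ge0$ and $0<\ve\le1$,
\begin{equation}
\label{main}
\big|\overline F(t)-{\cal F}(t)\big|\le C\min\big\{\ve(1+\Lambda),\ \ve^{\kappa}\big\}\,\big[1-{\cal F}(t)\big],
\qquad\kappa=\frac1{12(l-1)} .
\end{equation}
This is our main result. The function ${\cal F}$ is given by Eqs.~(\ref{calF}) and~(\ref{gauss}), and $C$ is independent of $n$, $t$ and $\ve$.

Because the error is relative, Eq.~(\ref{main}) resolves arbitrarily small deviations of the fidelity from one. For bounded $\Lambda$, which includes the freeze and the main part of the decay, the relative error is $O(\ve)$. For $\Lambda>\ve^{-11/12}$, Eq.~(\ref{goal}) shows that the fidelity saturates at $2/(N+1)+O(\ve^\kappa)$.

\section{Freezing, decay and revivals for two levels}
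\label{two}

We now take $l=2$ and $\omega=(2\pi,0)$, and label states and transfers by their first component. Then $\delta\asymp|\sin\pi t|$. For small enough $\ve$, Eqs.~(\ref{twosided}) and~(\ref{main}) give
\begin{equation}
\label{law}
1-\overline F(t)\asymp\min\big\{1,\ n^2\ve^2\sin^2\pi t+n^2\ve^4t^2\big\}
\qquad\text{for all }n\text{ and }t .
\end{equation}

Consider first $\Lambda\le1$. We have $\av\Phi=0$, since $Z$ is the diagonal of a commutator, and so $1-|f_*|^2=\av{\Phi^2}+O(\Lambda^4)$. Up to a factor $1+O(\ve+\Lambda^2)$, we find
\begin{equation}
\label{weak}
1-\overline F=\frac{N}{N+1}\bigg[2\sigma^2\sum_{0<|m|\le k}
\Big\langle\overline{|V_m(\mu)|^2}\;\frac{1-e^{-\sigma^2t^2\Gamma_{m\mu}/2}\cos2\pi mt}{(2\pi m)^2}\Big\rangle
+s^2\,\overline{\av{Z_\mu^2}}\bigg],
\end{equation}
where
\[
\overline{|V_m(\mu)|^2}=\sum_{a-b=m}p_a(\mu+m)p_b(\mu),\qquad
\Gamma_{m\mu}=\frac2\beta\sum_a[p_a(\mu+m)-p_a(\mu)]^2 .
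\]
Omitting $\Gamma$, the last term and the prefactor gives Eq.~(16) of Ref.~\cite{BHS}. Since $\sigma^2\Gamma=O(\ve^2)$, that formula has relative error
\[
O\big(n^{-1}+\ve+\Lambda^2+\ve^2t^2/\sin^2\pi t\big).
\]
It is thus proved in this range, for both values of $\beta$. For $\sigma\le1$, the term $s^2$ overtakes the plateau at $t_e\asymp1/\ve$, independently of $n$. This confirms the estimate of Ref.~\cite{PZ} and replaces the scaling $t_e\sim\lambda^2$ printed in Ref.~\cite{BHS}.

The decay proper takes place at $t\asymp1/(n\ve^2)$. Up to an error $O(\sigma)$ we may drop $\varphi$, and Eq.~(\ref{gauss}) reduces to the determinant. The dense limit is explicit. Let $n\to\infty$ with $\mu/n\to x$, so that $p_a\to\binom kax^a(1-x)^{k-a}$. Since $|V_m(\mu)|^2$ is a polynomial in $\mu/n$ with convergent coefficients,
\[
Z_\mu\to z(x)=-\frac1{2\pi}\frac{\rmd}{\rmd x}\sum_{m=1}^k|V_m(x)|^2 .
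\]
For $k=2$, put $X=2x-1$ and $v_\pm=(v_{21}\pm v_{10})/\sqrt2$. Then
\[
4\pi z=2X|v_+|^2+2(3X^2-1)\,{\rm Re}(v_+v_-^*)+(4X^3-2X)|v_-|^2+(X-X^3)|v_{20}|^2 .
\]
As $n\to\infty$ and $\sigma\to0$ at fixed $s$, the average fidelity therefore tends to
\begin{equation}
\frac14\int_{-1}^1\!\int_{-1}^1
\frac{\rmd X\,\rmd X'}{\Big\{[1+\rmi u(1-w)]\big[(1+2\rmi u)(1+\rmi u(4w-2))+9u^2(X+X')^2\big]\Big\}^{\beta/2}},
\end{equation}
with $u=s(X-X')/(2\pi\beta)$ and $w=X^2+XX'+X'^2$.

Finally we turn to $\sigma\gg1$, where the second-order formula fails. By Eq.~(\ref{A}), the plateau between the revivals tends to zero. The revivals themselves persist. Let $\ve\to0$ and $\sigma\to\infty$, with $t=j+u/\sigma\ge0$ for integer $j$, with $u$ fixed and with $n\ve^2t\to s$. Then
\[
B_m(\mu)\to V_m(x)\,\big[u+sD'(x)/2\pi\big],
\]
where $D(x)=\sum_av_{aa}p_a$. Put $V(x,\theta)=\sum_{m\ne0}V_m(x)e^{\rmi m\theta}$. Dominated convergence and Eq.~(\ref{main}) give the profile of the revivals,
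\begin{equation}
\label{comb}
\overline F\to\overline{\bigg|\int_0^1\!\rmd x\int_0^{2\pi}\frac{\rmd\theta}{2\pi}
\exp\Big\{-\rmi sz(x)-\rmi\Big[u+\frac{sD'(x)}{2\pi}\Big]V(x,\theta)\Big\}\bigg|^2}.
\end{equation}
For $1/\ve\ll n\ll1/\ve^2$, the fidelity is thus a comb of peaks of width of order $1/\sigma$. Their height is close to one precisely when $j\ll1/(n\ve^2)$. For $n\ve^2\gg1$ and small $\ve$, Eqs.~(\ref{Pstar}) and~(\ref{main}) show that $\overline F$ is small for all $t\ge1$, so no revival remains.

\section{Fractional revivals beyond linear response}
\label{frac}

Following Ref.~\cite{BHS}, we keep $v_{k0}$ and $v_{0k}$ as the only off-diagonal elements, so that the perturbation moves exactly $k$ bosons. Section~\ref{echo} applies with ${\cal M}=\{\pm k\}$, and hence with
\[
\Lambda=2\sigma|\sin\pi kt|+s .
\]
Averaging Eq.~(\ref{det}) gives $|\overline F-{\cal F}|\le C\ve\Lambda\min(1,\Lambda)$ for all $n$ and $t$. This is informative for $\Lambda\ll1/\ve$. We do not claim Eq.~(\ref{main}) for this restricted ensemble, because the component $\xi$ is absent for $k\ge2$.

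Let $g_\mu=p_k(\mu+k)p_0(\mu)$ for $0\le\mu\le n-k$, and zero otherwise. The angular average is a Bessel function:
\begin{equation}
f_*=\big\langle e^{-\rmi s|v_{k0}|^2z_\mu}J_0(|v_{k0}|r_\mu)\big\rangle,
\end{equation}
with
\[
z_\mu=\frac{n(g_{\mu-k}-g_\mu)}{2\pi k},\qquad
r_\mu=\frac{2\sigma\sqrt{g_\mu}}{\pi k}\,\Big|\sin\frac{t(E_{\mu+k}-E_\mu)}2\Big| .
\]
For $\beta=2$ the variable $|v_{k0}|^2$ is exponentially distributed, and Weber's integral~\cite{Watson} gives
\begin{equation}
P_*=\overline{\aav{\frac1{\varpi}\exp\Big(-\frac{r_\mu^2+r_\nu^2}{4\varpi}\Big)I_0\Big(\frac{r_\mu r_\nu}{2\varpi}\Big)}},
\qquad\varpi=1+\rmi s(z_\mu-z_\nu).
\end{equation}
Only the average over the diagonal of $v$ remains.

At multiples of $1/k$ we have $\Lambda=s$, and therefore $1-\overline F\le C(n\ve^2t)^2$ for both values of $\beta$. The fractional revivals are almost complete as long as $n\ve^2t\ll1$, however large $n\ve$ may be.

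\section{Conclusions}
\label{concl}

We have determined the average fidelity of the $k$-body bosonic embedded ensemble at weak coupling, for any fixed number of non-resonant levels. The resummed expression ${\cal F}$ gives $1-\overline F$ with a relative error that vanishes uniformly in time and boson number. For two levels it contains the second-order formula of Ref.~\cite{BHS}, with a proved range of validity, and continues it through the end of the freeze to the saturation. It also separates the threshold $n\ve\sim1$ for the plateau from the threshold $n\ve^2\sim1$ for the revivals.

The rank $k$ and the number of levels were held fixed, the initial state was random, and the constants deteriorate near resonances of the single-particle energies. The exponent $\kappa$ comes from matching several estimates, and we do not expect it to be optimal. An extension to random single-particle energies would require control of the near-resonances that destroy the average freeze for fermions~\cite{Pizorn}.

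\begin{thebibliography}{99}

\bibitem{review} T. Gorin, T. Prosen, T. H. Seligman and M. \v Znidari\v c, Phys. Rep. {\bf 435}, 33 (2006).

\bibitem{PZ} T. Prosen and M. \v Znidari\v c, New J. Phys. {\bf 5}, 109 (2003).

\bibitem{RMT} T. Gorin {\it et al.}, Phys. Rev. Lett. {\bf 96}, 244105 (2006); H.-J. St\"ockmann and H. Kohler, Phys. Rev. E {\bf 73}, 066212 (2006).

\bibitem{Pizorn} I. Pi\v zorn, T. Prosen and T. H. Seligman, Phys. Rev. B {\bf 76}, 035122 (2007).

\bibitem{BHS} L. Benet, S. Hern\'andez-Quiroz and T. H. Seligman, Phys. Rev. E {\bf 83}, 056216 (2011), arXiv:1103.3167; see also AIP Conf. Proc. {\bf 1323}, 6 (2010).

\bibitem{BES} L. Benet, D. Espitia and D. Sahag\'un, arXiv:1504.05441.

\bibitem{semi} M. Combescure and D. Robert, arXiv:quant-ph/0510151; F. Maci\`a and G. Rivi\`ere, arXiv:1505.04945; G. Rivi\`ere and H. Uebersch\"ar, arXiv:1711.08735.

\bibitem{EHK} L. Erd\H os, J. Henheik and O. Kolupaiev, arXiv:2410.08108.

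\bibitem{Asaga} T. Asaga, L. Benet, T. Rupp and H. A. Weidenm\"uller, Ann. Phys. (N.Y.) {\bf 298}, 229 (2002).

\bibitem{FGS} J. Fr\"ohlich, S. Graffi and S. Schwarz, arXiv:math-ph/0603055.

\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).

\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII, Sec. 1.2.

\bibitem{Shapiro} H. S. Shapiro, Quart. J. Math. {\bf 26}, 9 (1975).

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966), Chap. II.

\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Sec. 13.31.

\end{thebibliography}
\end{document}
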